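\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}\,}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}
\title{On the queue length and sojourn time distributions for two exponential
servers in tandem with renewal input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the joint distribution of the queue lengths, and that of the sojourn times, in
the tandem queue $GI/M/1\to\cdot/M/1$ with an arbitrary inter-arrival distribution. The
formula covers both the stationary and the transient regime. It consists of finitely many
product-form terms and a single integral involving the conformal map onto an explicit
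domain. It yields the exact tail asymptotics at the second station, sharpening the
logarithmic asymptotics of Ganesh and Anantharam~\cite{GA}, and a criterion for the two
queue lengths to be independent. Deterministic, gamma and two-point inter-arrival times
serve as examples.
\end{abstract}

\section{Introduction}

In the tandem queue $GI/M/1\to\cdot/M/1$, customers $0,1,2,\dots$ pass through two
first-come-first-served single-server stations with unlimited waiting room. The
inter-arrival times are copies of a random variable $T\ge0$ with $\pr(T>0)>0$ and transform
\[
A(s)=\ex e^{-sT}.
\]
Service times at station $i$ are exponential with rate $\mu_i$. All these variables are
independent, and customer $0$ finds the system empty. Let $Q_i(n)$ be the number of
customers at station $i$ just before customer $n$ enters the system, and let $V_i(n)$ be the
time that this customer spends at station $i$. Our aim is to determine the laws of
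$(Q_1(n),Q_2(n))$ and $(V_1(n),V_2(n))$, and their limits as $n\to\infty$ under the
stability condition
\begin{equation}
\min(\mu_1,\mu_2)\,\ex T>1.
\label{stab}
\end{equation}

For Poisson arrivals the stationary laws go back to Jackson~\cite{Ja} and Reich~\cite{Re},
and for general $T$ the first station was analysed by Kendall~\cite{Ke}. The input to the
second station is in general not a renewal process, and to our knowledge the system has
remained unsolved for general $T$. Exact solutions exist when the arrivals are Poisson and
the first service time is general~\cite{BIN,BD}, and for the reflected Brownian motion that
arises in heavy traffic~\cite{FR}. For renewal input there are
approximations~\cite{Wh}, and bounds and asymptotics for the tail of the total
delay~\cite{CM,Fo}. Ganesh and Anantharam~\cite{GA} studied exactly our model and found the
exponential decay rate of the second queue length. When $T$ is of phase type, the model
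is a two-dimensional quasi-birth-and-death process, and finer asymptotics for such
processes are given in~\cite{OK}. Here we obtain the distributions themselves, with no
further assumption on $T$. The method is restricted to two stations.

\section{The main results}

Fix $z\in(0,1]$. If $z<1$, then $Q_i,V_i$ will refer to a customer chosen independently of
the system, whose number is $n$ with probability $(1-z)z^n$. As $z$ varies, these laws
determine the laws for every $n$. If $z=1$, we assume \eqref{stab}, and $Q_i,V_i$ have the
limiting laws. Put
\[
M=\mu_1+\mu_2,\qquad c=\mu_1\mu_2,\qquad K(p)=zc\,A(M-p),
\]
and consider the symmetric equation
\begin{equation}
uv=K(u+v).
\label{ker}
\end{equation}
For $v>0$, let $U(v)$ be its smallest root $u\in(0,M-v)$, if there is one. In particular,
$a_1=U(\mu_2)$ and $a_2=U(\mu_1)$ are the usual $GI/M/1$ roots:
\[
a_i=z\mu_iA(\mu_i-a_i),\qquad 0<a_i<\mu_i .
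\]
Let $r$ be the smallest positive root of $r^2=K(2r)$, and set
\[
D=\{v\in\mathbb{C}:\ \mathrm{Re}\,v<r,\ |v|^2<K(2\,\mathrm{Re}\,v)\}.
\]
We will see that $D$ is bounded by an analytic Jordan curve $\Gamma$. Let $g$ be the
conformal map of the unit disc onto $D$ with $g(0)=0$, $g'(0)>0$, and let $\chi=g^{-1}$.
These maps extend conformally across the boundaries and commute with complex conjugation,
and $\chi$ maps $[0,r]$ onto $[0,1]$.

For a function $\varphi(u,v)$ analytic on $\{|uv|<c\}$, write
$\psi(u,v)=\varphi(u,v)-\varphi(v,u)$, and for $0<b\le r$ put
\begin{equation}
\begin{gathered}
C(b)=\frac1{\pi i}\int_0^\pi\psi\bigl(g(e^{-i\omega}),g(e^{i\omega})\bigr)
\Lambda(\chi(b),\omega)\,d\omega,\\
\Lambda(\beta,\omega)=\frac{\beta\sin\omega}{1-2\beta\cos\omega+\beta^2}.
\end{gathered}
\label{C}
\end{equation}
The first factor of the integrand is odd, periodic and analytic in $\omega$. It therefore
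equals $2i\sum_{k\ge1}c_k\sin k\omega$ with exponentially decaying $c_k$. Since
$\Lambda(\beta,\omega)=\sum_{k\ge1}\beta^k\sin k\omega$ for $\beta<1$, we have
\begin{equation}
C(b)=\sum_{k\ge1}c_k\chi(b)^k,
\label{Cser}
\end{equation}
and $C$ is analytic near $[0,r]$. For $x\in\{\mu_1,\mu_2\}$ define
\begin{equation}
\begin{gathered}
L(x)=\psi(x,a)+\psi(a,b)-C(b),\\
a=U(x),\qquad b=b(x)=\begin{cases}a,&a\le r,\\ U(a),&a>r,\end{cases}
\end{gathered}
\label{L}
\end{equation}
and let
\[
\cR[\varphi]=\cD L,\qquad\text{where}\quad \cD L=\frac{L(\mu_1)-L(\mu_2)}{\mu_1-\mu_2}.
\]
If $\mu_1=\mu_2$, we use \eqref{L} with $b=a=U(x)$ for all $x$ near $\mu_1$, and $\cD$ stands
for the derivative at $\mu_1$.

\begin{theorem}\label{T1}
For integers $0\le m\le l$ and reals $0\le s\le t$,
\begin{align}
\pr(Q_1<m,\ Q_1+Q_2<l)&=1-\cR\bigl[(\mu_1-v)(u/\mu_1)^m(v/\mu_2)^l\bigr],
\label{mainQ}\\
\pr(V_1\le s,\ V_1+V_2\le t)&=1-\cR\bigl[(\mu_1-v)e^{-(\mu_1-u)s-(\mu_2-v)t}\bigr].
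\label{mainV}
\end{align}
\end{theorem}

\begin{proof}
Between two arrivals the queue lengths can fall by any amount. We will pass to a dual chain,
in the sense of Siegmund~\cite{Si}, which moves down by at most one unit per step, and express
the left side of \eqref{mainQ} through the time at which this chain hits zero. In one
dimension, a renewal model with exponential jumps that has been recast as a skip-free hitting
problem is solved by Kendall's identity; see Borovkov and Dickson~\cite{BoDi}. In two
dimensions we build the transform of the hitting time from two-term eigenfunctions of the
Bethe type, as used for exclusion processes and series Jackson networks~\cite{Sc,DW}. The
contour $u=\bar v$ and the conformal map come from the boundary value
method~\cite{CB,FIM}, which Blanc~\cite{Bl} applied to the tandem queue with Poisson input.

\medskip
(i) We first check that the objects above are well defined. For $u,v>0$ with $u+v\le M$, put
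\[
k(u,v)=\log K(u+v)-\log u-\log v,\qquad \kappa=K'/K.
\]
The function $K$ is increasing and log-convex, and $K(p)<c$ for $p<M$. Its Taylor
coefficients at $0$ are positive, so $k$ is strictly convex as a function of
$(\log u,\log v)$. Also $k\to\infty$ as $u\to0$.

Let $\{i,j\}=\{1,2\}$. Then $k(\mu_i,\mu_j)=\log z$, and if $z=1$ the left derivative of
$k(\cdot,\mu_j)$ at $\mu_i$ is $\ex T-1/\mu_i>0$. Hence $k(\cdot,\mu_j)$ has exactly one zero
$a_i$ in $(0,\mu_i)$, it is negative on $(a_i,\mu_i)$, and
\begin{equation}
a_i\,\kappa(a_i+\mu_j)<1.
\label{slope}
\end{equation}
Similarly, $k(\sqrt c,\sqrt c)<0$ unless $z=1$ and $\mu_1=\mu_2$, and in that case $k(x,x)<0$
just to the left of $\sqrt c$. So $r<\sqrt c$, the function $k(x,x)$ is negative on
$(r,\sqrt c)$, and $r\kappa(2r)<1$. In particular $U(r)=r$. On $(-\infty,r]$ the function
$K(2x)-x^2$ has two zeros, a negative one and $r$, and both are simple. Thus $\Gamma$ is an
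analytic Jordan curve, and $|v|\le r$ on $\overline D$.

By convexity and symmetry, a zero $(u,v)$ of $k$ has $k(\sqrt{uv},\sqrt{uv})\le0$, so
\begin{equation}
uv\ge r^2\quad\text{whenever }k(u,v)=0.
\label{prod}
\end{equation}
Log-convexity of $K$ gives $2k(r,v)\le k(r,r)+k(v,v)$, so
\begin{equation}
U(v)\le r\quad\text{for }r\le v\le\sqrt c.
\label{small}
\end{equation}
It follows that $b\le r$ in \eqref{L}. This is clear if $a\le\sqrt c$. If $a>\sqrt c$, then
$x<\sqrt c$ because $xa<c$. Now \eqref{small} forces $x<r$, and $b=U(a)\le x$. When
$\mu_1=\mu_2$, \eqref{small} gives $U(\mu_1)\le r$.

\medskip
(ii) Next we continue $U$ to complex arguments. The set
\[
J=\{v>0:\ k(u,v)<0\text{ for some }u\}
\]
is an open interval containing $r,\mu_1,\mu_2$. Let $\Omega$ be the open set of those
$v\in\mathbb C$ for which
\[
K(s+\mathrm{Re}\,v)<s|v|\quad\text{for some }s\in(0,M-\mathrm{Re}\,v).
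\]
As $|K(p)|\le K(\mathrm{Re}\,p)$, Rouch\'e's theorem shows that \eqref{ker} then has exactly
one root in $|u|<s$. This root does not depend on $s$, is analytic in $v$, and equals $U(v)$
on $J$. We denote it by $U(v)$ throughout $\Omega$.

If $|v|\in J$, we may take any $s$ slightly above $U(|v|)$. Hence $v\in\Omega$ and
$|U(v)|\le U(|v|)$. If $v\in\Gamma$ and $r<s<\sqrt c$, then
\[
K(s+\mathrm{Re}\,v)\le\sqrt{K(2s)K(2\,\mathrm{Re}\,v)}<s|v|.
\]
Hence $\Gamma\subset\Omega$, and $U(v)=\bar v$ on $\Gamma$.

Put
\[
w=\chi+1/\chi,\qquad q_b(v)=\frac{w'(v)}{w(v)-w(b)}.
\]
For $0<b<r$, the only singularities of $q_b$ in $\overline D$ are simple poles at $b$ and $0$,
with residues $1$ and $-1$. For $v=g(e^{i\omega})$ we have
$q_b(v)\,dv=2\Lambda(\chi(b),\omega)\,d\omega$. Therefore
$C(b)=\frac1{2\pi i}\oint_\Gamma\varphi(U(v),v)q_b(v)\,dv$. Take $\rho\in J$ with $\rho<r$ and
$\rho\ne b$, and let $\Gamma_\rho$ be the boundary of $D\cap\{|v|<\rho\}$. On and between
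the two contours we have $|vU(v)|<c$, so the residue theorem gives
\begin{equation}
C(b)=\ind_{\{b>\rho\}}\,\varphi(U(b),b)
+\frac1{2\pi i}\oint_{\Gamma_\rho}\varphi(U(v),v)\,q_b(v)\,dv.
\label{cont}
\end{equation}
Both sides are analytic in $b$ near $r$, so \eqref{cont} holds there as well.

\medskip
(iii) Now we introduce the dual chain. Switch off the arrivals, and let $X_t$ be the number of
customers at station~1 and $Y_t$ the total number. Then $X$ falls by one at rate $\mu_1$ when
$X>0$, and $Y$ falls by one at rate $\mu_2$ when $Y>X$. Let $(m_t,l_t)$ be an independent
process on $\{1\le m\le l\}$ in which $l$ rises by one at rate $\mu_2$, and $m$ rises by one
at rate $\mu_1$ when $m<l$. Applied to $\ind_{\{X<m,\,Y<l\}}$, both generators give
\[
\mu_1\ind_{\{X=m,\,Y<l\}}+\mu_2\ind_{\{X<m,\,Y=l\}}.
\]
(For $m=l$ the first term vanishes, since $X\le Y$.) The rates are bounded, so
\begin{equation}
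\pr(X_t<m_0,\ Y_t<l_0)=\pr(X_0<m_t,\ Y_0<l_t).
\label{dual}
\end{equation}

Let $H_n(m,l)=\pr(Q_1(n)<m,\ Q_1(n)+Q_2(n)<l)$. An arrival adds one to both $X$ and $Y$, so
\eqref{dual} with $(m_0,l_0)=(m,l)$ gives
\[
H_{n+1}(m,l)=\ex H_n(m_T-1,\,l_T-1),\qquad 1\le m\le l.
\]
Moreover $H_n(0,l)=0$ and $H_0(m,l)=\ind_{\{m\ge1\}}$. Let $Z_n$ be the Markov chain with steps
$(m,l)\to(m_T-1,l_T-1)$, started at $(m,l)$ and stopped at the time $\tau$ when its first
coordinate hits zero. Then $H_n(m,l)=\pr(\tau>n)$. Averaging over $n$ if $z<1$, and letting
$n\to\infty$ if $z=1$, we get
\begin{equation}
\pr(Q_1<m,\ Q_1+Q_2<l)=1-\ex[z^\tau;\,\tau<\infty].
\label{hit}
\end{equation}

\medskip
(iv) Let $\varphi_{m,l}$ be the function in square brackets in \eqref{mainQ}, let $\psi_{m,l}$
be the corresponding $\psi$, and put $R(m,l)=\cR[\varphi_{m,l}]$. We claim that
\begin{equation}
R(0,l)=1,\qquad R(m,l)=z\,\ex R(m_T-1,\,l_T-1)\quad(1\le m\le l).
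\label{harm}
\end{equation}

We have $\psi_{0,l}(u,v)=f(v)-f(u)$ with $f(v)=(\mu_1-v)(v/\mu_2)^l$. The $c_k$ in
\eqref{Cser} are then the Taylor coefficients of $f\circ g$, so $C(b)=f(b)-f(0)$. The sum
\eqref{L} telescopes to $f(0)-f(x)$. Since $\cD f=-1$, the first claim follows.

For the second, observe that
\begin{equation}
\varphi_{m,m+n}-\varphi_{m+1,m+n}
=\frac{(\mu_1-u)(\mu_1-v)}{\mu_1}\Bigl(\frac{uv}c\Bigr)^m\Bigl(\frac v{\mu_2}\Bigr)^n .
\label{diff}
\end{equation}
For $n=0$ this is symmetric in $u$ and $v$, so $\psi_{m+1,m}=\psi_{m,m}$. Thus the blocking of
$m$ by $l$ has no effect on $\psi_{m,l}$, and the generator of $(m_t,l_t)$ multiplies
$\psi_{m,l}$ by $u+v-M$. The increments of $(m_t,l_t)$ are dominated by Poisson variables, so
\begin{equation}
\ex\psi_{m_t-1,\,l_t-1}=e^{-(M-u-v)t}\,\psi_{m-1,l-1},
\label{eig}
\end{equation}
and the series on the left converges locally uniformly in $(u,v)$. Multiplying the right side
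by $z$ and integrating against the law of $T$ gives
\[
\frac{K(u+v)}{c}\,\psi_{m-1,l-1}=\frac{K(u+v)}{uv}\,\psi_{m,l}.
\]
The functional $\cR$ is linear, and is continuous under uniform convergence near a compact
subset of $\{\mathrm{Re}(u+v)<M,\ |uv|<c\}$. It therefore commutes first with the expectation in
\eqref{eig} and then with the integration in $t$. It uses only the values of $\psi$ at
solutions of \eqref{ker}. This proves \eqref{harm}.

\medskip
(v) We now show that
\begin{equation}
\sup_{l\ge m}|R(m,l)|\le\text{const}\cdot\eta^m\quad\text{for some }\eta<1.
\label{decay}
\end{equation}
If $|v|\le\mu_2$, then $|\varphi_{m,l}(u,v)|\le M|uv/c|^m$, and if $v=\mu_1$, then
$\varphi_{m,l}(u,v)=0$. Use \eqref{cont} with $\rho<\min(r,\mu_2)$. For $\mu_1\ne\mu_2$ it is
then enough to check that the values of $a$ and $b$ that contribute to \eqref{L} do not exceed
$\mu_2$. Since $b\le a$ and $a_2<\mu_2$, only $x=\mu_2$, $a=a_1$ needs attention.

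If $\mu_1<\mu_2$, then $a_1<\mu_2$. If $r\le\mu_2<\mu_1$, then $a_1\le r\le\mu_2$ by
\eqref{small}. There remains the case $\mu_2<r$, in which $a_1>r$ by \eqref{prod}. Here
\eqref{slope} gives $\mu_2\kappa(\mu_2+a_1)<1$, so $\mu_2$ is the smallest zero of
$k(\cdot,a_1)$. Hence $b=\mu_2$, and the terms $\psi(\mu_2,a_1)$ and $\psi(a_1,b)$ cancel.

For $\mu_1=\mu_2$, the term $\varphi_{m,l}(U(x),x)$ has derivative $-(a_1/\mu_1)^m$ at
$x=\mu_1$. In all other terms $|v|\le r<\mu_2$, so they decay geometrically in $l-m$ as well as
in $m$. This absorbs the factor $O(1+l)$ produced by differentiation, and \eqref{decay} is
proved.

By \eqref{harm} and \eqref{decay}, $z^{n\wedge\tau}R(Z_{n\wedge\tau})$ is a bounded martingale.
From a state with first coordinate $m$, the chain stops within $m$ steps with probability at
least $A(\mu_1)^m$. So on $\{\tau=\infty\}$ the first coordinate tends to infinity almost
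surely, and $R(Z_n)\to0$. Therefore $R(m,l)=\ex[z^\tau;\tau<\infty]$, and \eqref{hit} becomes
\eqref{mainQ}. For $z=1$, \eqref{decay} also confirms that the limiting law is proper.

\medskip
(vi) Later arrivals do not affect a customer, so we start the process of part (iii) from
$(X_0,Y_0)=(Q_1+1,Q_1+Q_2+1)$. Let $\Pi$ be an independent Poisson variable with mean
$\mu_2(t-s)$, representing the potential service completions at station~2 during $(s,t]$. The
left side of \eqref{mainV} equals $\pr(X_s<1,\ Y_s<1+\Pi)$. By \eqref{dual}, \eqref{mainQ} and
\eqref{eig}, this is
\[
1-\cR\bigl[e^{-(M-u-v)s}\,\ex\varphi_{0,\Pi}\bigr].
\]
Since $\ex\varphi_{0,\Pi}=(\mu_1-v)e^{-(\mu_2-v)(t-s)}$, we obtain \eqref{mainV}.
\end{proof}

From now on $z=1$. Write $\mu=\min(\mu_1,\mu_2)$ and $\nu=\max(\mu_1,\mu_2)$, and let
$a_*=U(\nu)$ be the root $a_i$ of the slower server. Put
\[
\delta=\nu\,\frac{\ex[Te^{-(\mu-a_*)T}]}{\ex e^{-(\mu-a_*)T}},\qquad v_0=\inf J.
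\]

\begin{theorem}\label{T2}
There is a constant $B>0$ such that, as $n\to\infty$,
\[
\pr(Q_2\ge n)\sim B\times
\begin{cases}
(a_*/\mu_2)^n,&\delta>1,\ \mu_1\ne\mu_2,\\
n\,(a_*/\mu_2)^n,&\delta>1,\ \mu_1=\mu_2,\\
n^{-1/2}(a_*/\mu_2)^n,&\delta=1,\ \mu_1\ne\mu_2,\\
n^{-3/2}(v_0/\mu_2)^n,&\delta<1.
\end{cases}
\]
Its values are given in \eqref{B1}--\eqref{B3}. If $\delta=1$ and $\mu_1=\mu_2$, then
$\pr(Q_2\ge n)=(a_*/\mu_2)^n$ for all $n$.
\end{theorem}

\begin{proof}
We locate the branch point of $U$ and shrink the contour in \eqref{cont} onto it.

\medskip
(i) Let $u_0$ be a limit point of $U(v)$ as $v\downarrow v_0$. The pair $(u_0,v_0)$ solves
\eqref{ker}, so both coordinates are positive. Also $u_0+v_0<M$, since otherwise $u_0v_0=c$ and
$v_0\in\{\mu_1,\mu_2\}\subset J$. As $k(\cdot,v_0)\ge0$, we have $k_u=0$ at $(u_0,v_0)$. There
$k_v<0$ by convexity, and $k_{uu}=\kappa'(u_0+v_0)+u_0^{-2}>0$. So $U(v_0)=u_0$, and near $v_0$
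the function $U$ is analytic in $\sqrt{v-v_0}$, with
\begin{equation}
U(v)=u_0-\gamma\sqrt{v-v_0}+O(v-v_0),\qquad
\gamma=\Bigl(\frac{2(v_0^{-1}-u_0^{-1})}{\kappa'(u_0+v_0)+u_0^{-2}}\Bigr)^{1/2}.
\label{puis}
\end{equation}
Every other point of the circle $|v|=v_0$ lies in $\Omega$, as the choice $s=u_0$ shows.

On $J$, $\log U$ is a strictly convex function of $\log x$. By symmetry, $U$ has minimum value
$v_0$, attained at $u_0$. The derivative $U'(x)$ has the sign of $x\kappa(x+U(x))-1$. Since
$\delta=\nu\kappa(\nu+a_*)$, the numbers $\delta-1$, $U'(\nu)$ and $\nu-u_0$ have the same sign.
The sign of $x\kappa(x+U(x))-1$ also decides whether $x$ is the smallest zero of
$k(\cdot,U(x))$. Thus, for $x\in J$,
\begin{equation}
U(U(x))=x\ \text{ if }x\le u_0,\qquad U(U(x))<x\ \text{ if }x>u_0.
\label{inv}
\end{equation}

\medskip
(ii) By \eqref{mainQ}, for $n\ge1$ the probability $\pr(Q_1=m,\,Q_2<n)$ is obtained by applying
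$\cR$ to \eqref{diff}. Summing over $m$ gives
\[
\mu_2^n\,\pr(Q_2<n)=\cR[F(u,v)v^n],\qquad F(u,v)=\frac{\mu_2(\mu_1-u)(\mu_1-v)}{c-uv}.
\]
Direct calculation shows that $\cD[F(x,U(x))x^n]=-\mu_2^n$ and
\begin{equation}
F(u',v)-F(u,v)=\frac{c\,(u-u')(\mu_1-v)(\mu_2-v)}{(c-uv)(c-u'v)}.
\label{Fdiff}
\end{equation}
If $\mu_1=\mu_2$ and $\delta=1$, then $U'(\mu)=0$, $F(\mu,a_*)=0$ and $F_u(\mu,a_*)=-1$. Hence
$\cR[Fv^n]=\mu^n-a_*^n$, which is the last assertion. We exclude this case below.

Both $b(\mu)$ and $b(\nu)$ lie in $[v_0,r]$. Choose $\rho\in(v_0,r)$ so close to $v_0$ that
$u_0\rho<c$ and none of $a_*,b(\mu),b(\nu)$ lies in $(v_0,\rho]$. The function $F(u_0,v)v^n$ is
analytic in $|v|\le\rho$ and vanishes at $0$. Put $G(v)=F(U(v),v)-F(u_0,v)$. Then, whether
$b=v_0$ or $b>\rho$, formula \eqref{cont} reads
\[
C(b)=F(U(b),b)\,b^n+\frac1{2\pi i}\oint_{\Gamma_\rho}G(v)v^nq_b(v)\,dv.
\]
Substituting in \eqref{L} and writing $q=\cD q_{b(x)}$, we find
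\begin{equation}
\mu_2^n\,\pr(Q_2\ge n)=\cD N+\frac1{2\pi i}\oint_{\Gamma_\rho}G(v)q(v)v^n\,dv,
\label{tail}
\end{equation}
where
\[
N(x)=\bigl[F(U(a),a)-F(x,a)\bigr]a^n+\ind_{\{b<a\}}\bigl[F(U(b),b)-F(a,b)\bigr]b^n.
\]
If $x\le u_0$, then $U(a)=x$ by \eqref{inv}. If in addition $b<a$, then $b=x$ and $U(b)=a$. So
$N(x)=0$ for $x\le u_0$.

\medskip
(iii) Let $\delta>1$. Then $a_*>\rho$, and the integral in \eqref{tail} is $O(\rho^n)$. By
\eqref{inv} and \eqref{Fdiff}, $N(\nu)\sim B_0a_*^n$, where
\[
B_0=\frac{\mu\,(\nu-U(a_*))(\nu-a_*)}{c-a_*U(a_*)}>0.
\]
If $\mu<\nu$, then either $N(\mu)=0$, or $u_0<\mu$ and $U(\mu)<a_*$. In both cases
$N(\mu)=o(a_*^n)$. If $\mu=\nu$, the leading term of $N'(\mu)$ comes from differentiating
$a^n$. This proves the first two cases, with
\begin{equation}
B=\frac{B_0}{\nu-\mu}\quad(\mu<\nu),\qquad B=\frac{B_0U'(\mu)}{a_*}\quad(\mu=\nu).
\label{B1}
\end{equation}

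\medskip
(iv) Let $\delta\le1$, so that $\cD N=0$. By \eqref{puis} and \eqref{Fdiff},
\[
G(v)\sim d\sqrt{v-v_0},\qquad d=\frac{\gamma c\,(\mu_1-v_0)(\mu_2-v_0)}{(c-u_0v_0)^2}>0.
\]
By part (i), for some $\rho'<v_0$ we may deform $\Gamma_\rho$ into $\Gamma_{\rho'}$ together
with a loop around the segment $[\rho',v_0]$. The former contributes $O((\rho')^n)$. If
$G(v)q(v)\sim h(v-v_0)^\beta$ with $\beta=\pm\frac12$, then the loop contributes asymptotically
\begin{equation}
-\frac{h\sin\pi\beta}{\pi}\int_{\rho'}^{v_0}(v_0-v)^\beta v^n\,dv\sim
\begin{cases}
h\,v_0^{n+1/2}/\sqrt{\pi n},&\beta=-\frac12,\\[2pt]
-h\,v_0^{n+3/2}/(2\sqrt{\pi n^3}),&\beta=\frac12.
\end{cases}
\label{watson}
\end{equation}

Suppose first that $\mu<\nu$. By \eqref{inv}, $b(x)$ is either $U(x)$ or $x$. As $\nu>r$, we have
$b(\nu)=a_*$. Both $U(\mu)$ and $\mu$ exceed $a_*$, so $b(\mu)>b(\nu)$. If $\delta=1$, then
$a_*=v_0$, and $q$ has a simple pole at $v_0$ with residue $1/(\nu-\mu)$. So \eqref{watson}
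gives the third case, with
\begin{equation}
B=\frac d{\nu-\mu}\sqrt{\frac{v_0}\pi}.
\label{B2}
\end{equation}
If $\delta<1$, then $v_0<b(\nu)<b(\mu)\le r$. Since $w'<0$ on $(0,r)$, it follows that
$q(v_0)<0$.

If $\mu=\nu$ and $\delta<1$, then $v_0<a_*<U(r)=r$, and again
\[
q(v_0)=\frac{U'(\mu)\,w'(v_0)\,w'(a_*)}{(w(v_0)-w(a_*))^2}<0.
\]
In both situations \eqref{watson} gives the fourth case, with
\begin{equation}
B=\frac{d\,|q(v_0)|\,v_0^{3/2}}{2\sqrt\pi}.
\label{B3}
\end{equation}
\end{proof}

Put $\theta_i=\mu_i-a_i$. If the renewal stream were fed directly to server $i$, the queue
length at arrivals would be geometric with ratio $a_i/\mu_i$, and the sojourn time would be
exponential with rate $\theta_i$~\cite{Ke}. The two roots $a_i$ alone decide whether the first
station lengthens or shortens the mean stay at the second.

\begin{corollary}\label{Cor}
Let $\mu_1\ne\mu_2$ and $\Delta=(a_2-a_1)/(\mu_1-\mu_2)$. Then
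\begin{equation}
\pr(V_1+V_2>t)=\frac{(\mu_1-a_2)e^{-\theta_2t}-(\mu_2-a_1)e^{-\theta_1t}}{\mu_1-\mu_2}
+\varepsilon(t),
\label{soj}
\end{equation}
where $\varepsilon(t)$ has the sign of $\Delta$ for every $t\ge0$. The difference
$\ex V_2-1/\theta_2$ also has the sign of $\Delta$. The queue lengths $Q_1$ and $Q_2$ are
independent if and only if $\Delta=0$.
\end{corollary}

\begin{proof}
(i) For $s=t$ in \eqref{mainV} we have $\psi(u,v)=(u-v)W(u+v)$, where $W(p)=e^{-(M-p)t}$. This
gives \eqref{soj} with $\varepsilon(t)=(S(a_2)-S(a_1))/(\mu_1-\mu_2)$, where
\[
S(a)=(a-b)W(a+b)+\frac2\pi\int_0^\pi(\mathrm{Im}\,v)\,W(2\,\mathrm{Re}\,v)\,
\Lambda(\chi(b),\omega)\,d\omega,
\]
$v=g(e^{i\omega})$, and $b$ depends on $a$ as in \eqref{L}. We show that $S$ is strictly
increasing up to $\max(a_1,a_2)$. On $(0,r]$ this holds because $\Lambda$ is strictly increasing
in $\beta\le1$.

Suppose that $a_i>r$. Since $U(a_i)\le\min(r,\mu_j)$, \eqref{slope} shows that $a_i\in J$ and
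$U'(a_i)<0$. So $U$ decreases on $[r,a_i]$, and there
\[
-U'(x)=\frac{1/x-\kappa(x+U(x))}{1/U(x)-\kappa(x+U(x))}\le1 .
\]
For $r\le a<a'\le a_i$ we therefore have $b'\le b$ and $a'+b'\ge a+b\ge2r$. By \eqref{Cser},
$\frac2\pi\int_0^\pi(\mathrm{Im}\,v)\Lambda(\chi(b),\omega)\,d\omega=b$. As $W$ is
non-decreasing, it follows that
\[
S(a')-S(a)\ge(a'-a+b-b')W(a+b)-(b-b')W(2r)>0.
\]
The first term in \eqref{soj} integrates to $1/\theta_1+1/\theta_2$, and $\ex V_1=1/\theta_1$.
This gives the assertion about $\ex V_2$.

\medskip
(ii) If $a_1=a_2$, the last two terms of \eqref{L} cancel in $\cD L$. Applying $\cR$ to
\eqref{diff} then gives
\[
\pr(Q_1=m,\ Q_2<n)=(1-a_1/\mu_1)(a_1/\mu_1)^m\bigl(1-(a_1/\mu_2)^n\bigr),
\]
so $Q_1$ and $Q_2$ are independent.

For the converse, note that
\[
\pr(Q_1=m,\ Q_2=0)=c^{-1}\cR\bigl[(\mu_1-u)(\mu_1-v)\,v\,(uv/c)^m\bigr]
\]
is the $m$th moment of a finite signed measure on $[0,1]$ in the variable $uv/c$. Under
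independence this measure is concentrated at $a_1\mu_2/c$. The integrals \eqref{C} contribute a
non-atomic part, because $|v|^2=K(2\,\mathrm{Re}\,v)$ is strictly monotone along the upper half
of $\Gamma$. By the strict monotonicity of $\Lambda$, this part vanishes only if $b(\mu_1)$ and
$b(\mu_2)$ have a common value $b$. Note that $b\le a_i<\mu_i$ for $i=1,2$.

Suppose that $a_1\ne a_2$. The terms $\psi(a_i,b)$ put masses at the distinct points $a_ib/c$,
and these masses are non-zero multiples of $(\mu_1-a_i)(a_i-b)$. Since $a_1b\ne a_1\mu_2$, we
must have $a_1=b$. Then $a_2\ne b$ and $a_2b<a_1\mu_2$, so $a_2=\mu_1$. But then
$k(\mu_1,\mu_1)=0$ and $\mu_1<\sqrt c$. This means that $a_2=r$, so $b=a_2$, a contradiction.
\end{proof}

\section{Examples}

\subsection{Deterministic inter-arrival times}

Let $T=1$, and let $\mu_1\ne\mu_2$ both exceed $1$. With $h(u)=ue^{-u}$, equation \eqref{ker}
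becomes
\[
h(u)h(v)=h(\mu_1)h(\mu_2),
\]
and $a_i$ is the solution of $h(a_i)=h(\mu_i)$ in $(0,1)$. So $r$ lies between $a_1$ and $a_2$,
and $U$ sends the larger of them to the smaller. Hence $b(\mu_1)=b(\mu_2)$, the integrals
cancel, and
\[
\cR[\varphi]=\frac{\psi(\mu_1,a_2)+\psi(a_2,a_1)+\psi(a_1,\mu_2)}{\mu_1-\mu_2}.
\]
In particular, $\varepsilon(t)=\Delta e^{-(\theta_1+\theta_2)t}$ in \eqref{soj}, and
\[
\ex V_2=\frac1{\theta_2}+\frac{\Delta}{\theta_1+\theta_2},\qquad\Delta>0.
\]
Here $\delta=\nu>1$, so the first case of Theorem~\ref{T2} applies.

\subsection{Gamma inter-arrival times}

Let $A(s)=(1+s/\lambda)^{-\alpha}$ with $\alpha,\lambda>0$. The curve $\Gamma$ is the oval
around the origin given by
\[
(x^2+y^2)(\lambda+M-2x)^\alpha=c\lambda^\alpha,\qquad x\le r.
\]
The roots satisfy
\[
\mu_i=\frac{\theta_i}{1-(1+\theta_i/\lambda)^{-\alpha}},\qquad
a_i=\frac{\theta_i}{(1+\theta_i/\lambda)^{\alpha}-1}.
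\]
The first expression increases with $\theta_i$. The second decreases if $\alpha>1$ and
increases if $\alpha<1$. So, for unequal rates, $\Delta$ has the sign of $\alpha-1$. By
Corollary~\ref{Cor}, the first station lengthens the mean stay at the second when $\alpha>1$ and
shortens it when $\alpha<1$. For $\alpha=1$ we have $a_1=a_2=\lambda$, and we recover the product
form of~\cite{Ja}.

With $\xi=\lambda/(\lambda+\mu-a_*)\in(0,1)$, the parameter of Theorem~\ref{T2} is
\[
\delta=\frac\nu\mu\cdot\frac{\alpha(1-\xi)}{1-\xi^\alpha}.
\]
For equal service rates, $\delta-1$ therefore has the sign of $\alpha-1$. The geometric tail of
$Q_2$ then carries a factor $n$ for every $\alpha>1$, and a factor $n^{-3/2}$ for every
$\alpha<1$.

\subsection{Two-point inter-arrival times}

Let $\mu_1=2$ and $\mu_2=3$, and let $e^{-T}$ take the values $\frac12\pm\frac1{\sqrt{12}}$ with
equal probabilities. Then $\ex T=\frac12\log6$, so \eqref{stab} holds. Since $A(1)=\frac12$ and
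$A(2)=\frac13$, we have $a_1=a_2=1$. By Corollary~\ref{Cor} and its proof,
\[
\pr(Q_1\ge m,\ Q_2\ge n)=2^{-m}3^{-n}.
\]
Thus the product form can hold at arrival epochs even when the input is not Poisson.

\end{document}
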